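\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{mdframed}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vu}{\mathbf{u}}
\newcommand{\vF}{\mathbf{F}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\vtB}{\vartheta_B}
\newcommand{\Div}{\mathrm{div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\Del}{\Delta_x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\newcommand{\sgn}{\operatorname{sgn}}

\mdfdefinestyle{MyFrame}{linewidth=1pt,innertopmargin=\baselineskip,
innerbottommargin=\baselineskip,innerrightmargin=10pt,innerleftmargin=10pt}

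\begin{document}

\title{A Lyapunov functional for Rayleigh--B\'enard convection\\ with a non--local boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study weak solutions of the Oberbeck--Boussinesq system in which the boundary temperature is corrected by a multiple of the mean temperature. We give a short proof of the uniform temperature bound and of the Levinson dissipativity established by Feireisl, Rocca, and Schimperna. Both come from the exponential decay of one convex functional, which truncates the temperature at a level determined by the temperature itself. The proof uses no maximum principle and no regularity theory.
\end{abstract}

{\bf Keywords:} Oberbeck--Boussinesq system, non--local boundary condition, Lyapunov functional, Levinson dissipativity

\section{Introduction}
\label{i}

The \emph{Oberbeck--Boussinesq (OB) system} governs the velocity $\vu$ and the temperature deviation $\Theta$ of a buoyant fluid in a bounded domain $\Omega\subset R^d$, $d=2,3$:
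\begin{align}
\partial_t\vu+\Div(\vu\otimes\vu)+\Grad\Pi&=\mu\Del\vu-\Theta\Grad G,\qquad \Div\vu=0, \label{i1}\\
\partial_t\Theta+\Div(\Theta\vu)&=\kappa\Del\Theta, \label{i2}
\end{align}
with $\mu,\kappa>0$ and a given potential $G$. Bella, Feireisl, and Oschmann \cite{BFO} found that its derivation from the compressible equations leads to the \emph{non--local boundary conditions}
\begin{equation}\label{i3}
\vu|_{\partial\Omega}=0,\qquad
\Theta|_{\partial\Omega}=\vtB-\alpha\av{\Theta},\qquad
\av{f}\equiv\frac1{|\Omega|}\int_\Omega f\,\mathrm{d}x .
\end{equation}
Abbatiello and Feireisl \cite{AF} constructed global weak solutions. The long--time theory for $\alpha=0$ goes back to Foias, Manley, and Temam \cite{FMT}.

For $0<\alpha<1$, Feireisl, Rocca, and Schimperna \cite{FRS} proved the following properties of weak solutions:
\begin{itemize}
\item The temperature is bounded uniformly in time \cite[Theorem 3.1]{FRS}.
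\item The system is dissipative in the sense of Levinson \cite[Theorem 4.1]{FRS}.
\item There is a bounded absorbing set \cite[Corollary 4.3]{FRS}.
\end{itemize}
They first obtain a maximum principle for weak solutions, by way of uniqueness, regularization, maximal $L^p$--$L^q$ regularity, and density. The temperature bound follows by distinguishing where the extrema are attained. Dissipativity requires a second argument of this kind, applied to solutions defined for all times, and the absorbing set is recovered from the trajectory attractor.

Feireisl, Gwiazda, and \'Swierczewska-Gwiazda \cite[Section 3]{FGS} considered \emph{strong} solutions of a rotating variant. There the classical maximum principle gives the temperature bound in a few lines, with the better constant $(1-\alpha)^{-1}\max_{\partial\Omega}|\vtB|$ that also appears below. For dissipativity and the absorbing set they rely on the argument of \cite{FRS}. Maximum principles for classical solutions under non--local boundary conditions were studied earlier by Day \cite{Day}, Friedman \cite{Fri}, and Kawohl \cite{Kaw}; see Karafyllis and Krstic \cite{KK} for decay estimates in one dimension.

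Our aim is to derive all three properties, for weak solutions, from a single differential inequality. Put $b=\max_{\partial\Omega}|\vtB|$. The obstacle to the usual energy method is that a truncation $[|\Theta|-\ell]^+$ at a fixed level is known to vanish on $\partial\Omega$ only when $\av{\Theta}$ is already under control. We therefore let $\Theta$ choose the level. In the basic case, $\ell$ is the solution of
\[
\ell=b+\alpha\av{\max\{|\Theta|,\ell\}} .
\]
Then $|\Theta|\le\ell$ on $\partial\Omega$ automatically. Moreover, this equation says precisely that $\ell$ minimizes
\[
\av{\big([|\Theta|-\ell]^+\big)^2}+\frac{1-\alpha}{\alpha}\Big(\ell-\frac b{1-\alpha}\Big)^2 .
\]
The motion of the level thus contributes nothing to the time derivative of this quantity, and Poincar\'e's inequality makes it decay exponentially. In addition to the results listed above, we obtain an explicit rate, and the absorbing set needs no compactness argument.

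The choice of the level is the new ingredient. Truncation itself is Stampacchia's method; it is used in \cite{FMT}, \cite{FRS}, and by Zheng and Zhu \cite{ZZ} to build Lyapunov functionals for prescribed boundary disturbances. Our chain rule is proved by the convexity device of Alt and Luckhaus \cite{AL}, and the quadratic energy in the compactness step comes from \cite{AF}, \cite{FRS}.

Section \ref{w} recalls the weak formulation and proves the chain rule. The functional is constructed in Section \ref{U}, where it yields the temperature bounds. Section \ref{B} treats dissipativity.

\section{Preliminary material, weak solutions}
\label{w}

Throughout, $\Omega$ is a bounded Lipschitz domain and
\[
0<\alpha<1,\qquad G\in W^{1,\infty}(\Omega),\qquad \vtB\in C(\overline\Omega)\cap W^{1,2}(\Omega).
\]
These hypotheses are implied by those of \cite{FRS}. We write $\|f\|=\av{|f|^2}^{1/2}$ for the normalized $L^2$ norm and $\|f\|_\infty$ for the norm of $L^\infty(\Omega)$. Let $C_p>0$ be the constant in Poincar\'e's inequality $C_p\|f\|\le\|\Grad f\|$, $f\in W^{1,2}_0(\Omega)$, and set
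\[
b=\max_{\partial\Omega}|\vtB|,\qquad K=\frac{b}{1-\alpha},\qquad g=\|\Grad G\|_\infty,\qquad
\sigma=(1-\alpha)\kappa C_p^2,\qquad \nu=\mu C_p^2 .
\]

\subsection{Weak formulation}

As in \cite[Section 2]{FRS}, a \emph{weak solution on $[T,\infty)$} is a pair
\begin{align*}
\vu&\in C_{\rm weak}([T,\infty);L^2(\Omega;R^d))\cap L^2_{\rm loc}([T,\infty);W^{1,2}_0(\Omega;R^d)),\qquad \Div\vu=0,\\
\Theta&\in C_{\rm weak}([T,\infty);L^2(\Omega))\cap L^2_{\rm loc}([T,\infty);W^{1,2}(\Omega))\cap L^\infty_{\rm loc}([T,\infty)\times\overline\Omega)
\end{align*}
such that
\begin{equation}\label{w1}
\Theta+\alpha\av{\Theta}-\vtB\in L^2_{\rm loc}([T,\infty);W^{1,2}_0(\Omega))
\end{equation}
and, for every $\tau>T$,
\begin{align}
\Big[\av{\vu\cdot\bfphi}\Big]_{t=T}^{t=\tau}
&=\int_T^\tau\av{\vu\cdot\partial_t\bfphi+(\vu\otimes\vu-\mu\Grad\vu):\Grad\bfphi-\Theta\Grad G\cdot\bfphi}\dt, \label{w2}\\
\Big[\av{\Theta\varphi}\Big]_{t=T}^{t=\tau}
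&=\int_T^\tau\av{\Theta\partial_t\varphi+(\Theta\vu-\kappa\Grad\Theta)\cdot\Grad\varphi}\dt, \label{w3}\\
\Big[\frac\psi2\|\vu\|^2\Big]_{t=T}^{t=\tau}
&\le\int_T^\tau\Big(\frac{\partial_t\psi}2\|\vu\|^2-\psi\mu\|\Grad\vu\|^2-\psi\av{\Theta\Grad G\cdot\vu}\Big)\dt. \label{w4}
\end{align}
Here $\bfphi$ and $\varphi$ are arbitrary functions in $C^1_c([T,\infty)\times\Omega)$ with $\Div\bfphi=0$, and $0\le\psi\in C^1_c[T,\infty)$. For a \emph{weak solution on $R$}, the interval $[T,\infty)$ is replaced by $R$ and the terms at $t=T$ are absent.

We shall use that, at almost every time,
\begin{equation}\label{w5}
\av{\vu\cdot\Grad f}=0\quad\mbox{for all } f\in W^{1,2}(\Omega).
\end{equation}

\subsection{A chain rule}

\begin{Lemma}[{\bf Chain rule}]\label{L1}
Let $J:L^2(\Omega)\to R$ and a Lipschitz map $DJ:L^2(\Omega)\to L^2(\Omega)$ satisfy
\begin{equation}\label{w6}
J(w)\ge J(v)+\av{(w-v)DJ(v)}\quad\mbox{for all } v,w\in L^2(\Omega).
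\end{equation}
Suppose that $v\in C_{\rm weak}([s,\tau];L^2(\Omega))$ and $\vF\in L^2((s,\tau)\times\Omega;R^d)$ obey
\begin{equation}\label{w7}
\av{(v(t_2)-v(t_1))\varphi}=\int_{t_1}^{t_2}\av{\vF\cdot\Grad\varphi}\dt
\quad\mbox{for all } t_1,t_2\in[s,\tau],\ \varphi\in W^{1,2}_0(\Omega),
\end{equation}
and that $DJ(v)\in L^2(s,\tau;W^{1,2}_0(\Omega))$. Then $J(v)$ is absolutely continuous on $[s,\tau]$, and
\[
\ddt J(v)=\av{\vF\cdot\Grad DJ(v)}\quad\mbox{a.e. in }(s,\tau).
\]
\end{Lemma}

\begin{proof}
By \eqref{w6}, $J$ is weakly lower semicontinuous and bounded on bounded sets. Put $v(t)=v(s)$ and $\vF(t)=0$ for $t<s$, and let $\vF_h(t)$ be the average of $\vF$ over $(t-h,t)$. For a.a. $t\in(s,\tau)$, we use \eqref{w6} and then \eqref{w7} with $\varphi=DJ(v(t))$:
\[
J(v(t))-J(v(t-h))\le\av{(v(t)-v(t-h))DJ(v(t))}=h\av{\vF_h(t)\cdot\Grad DJ(v(t))}.
\]
Integrating over $(s,\tau)$ and dividing by $h$ gives
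\[
\frac1h\int_{\tau-h}^\tau J(v)\dt-J(v(s))\le\int_s^\tau\av{\vF_h\cdot\Grad DJ(v)}\dt .
\]
As $h\to0$, we have $\vF_h\to\vF$ in $L^2$, so lower semicontinuity yields
\[
J(v(\tau))-J(v(s))\le\int_s^\tau\av{\vF\cdot\Grad DJ(v)}\dt .
\]
The same inequality for the pair $v(-t)$, $-\vF(-t)$ on $[-\tau,-s]$ is the opposite one. Hence equality holds, and it holds likewise on every subinterval.
\end{proof}

For a weak solution, the flux $\vF=\Theta\vu-\kappa\Grad\Theta$ is square integrable on bounded time intervals. By \eqref{w3} and density, \eqref{w7} holds with this $\vF$ and $v=\Theta$.

\section{Uniform bounds on the temperature}
\label{U}

For $k\ge0$, let
\[
d_k(v)=\big\|[|v|-k]^+\big\|
\]
be the $L^2$ distance from $v$ to the ball $\{w:\|w\|_\infty\le k\}$. The next theorem shows that every such ball of radius at least $K$ is invariant and attracts exponentially.

\begin{mdframed}[style=MyFrame]
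\begin{Theorem}[{\bf Uniform bounds and decay}]\label{T1}
Let $0<\alpha<1$, and let $(\vu,\Theta)$ be a weak solution on $[T,\infty)$. Then
\begin{equation}\label{U1}
d_k(\Theta(t))\le\frac{e^{-\sigma(t-T)}}{\sqrt{1-\alpha}}\,d_k(\Theta(T))\quad\mbox{for all } k\ge K,\ t\ge T .
\end{equation}
In particular,
\begin{equation}\label{U2}
\|\Theta(t)\|_\infty\le\max\Big\{\|\Theta(T)\|_\infty,\ \frac1{1-\alpha}\max_{\partial\Omega}|\vtB|\Big\}\quad\mbox{for all } t\ge T .
\end{equation}
\end{Theorem}
\end{mdframed}

Since $\frac1{1-\alpha}\le\frac2{1-\alpha^2}$, estimate \eqref{U2} implies the bound $|\Theta|\le\|\Theta(T)\|_\infty+\frac{2b}{1-\alpha^2}$ of \cite[Theorem 3.1]{FRS}.

\begin{proof}
Fix $k\ge K$ and put $c=(1-\alpha)/\alpha$, so that $1+1/c=1/(1-\alpha)$.

\medskip
\noindent{\bf Step 1: The level.}
For $v\in L^2(\Omega)$, define the number $\ell=\ell(v)$ by
\begin{equation}\label{U3}
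\ell=(1-\alpha)k+\alpha\av{\max\{|v|,\ell\}} .
\end{equation}
The right--hand side is $\alpha$--Lipschitz in each of $\ell$ and $v$. As $\alpha<1$, there is exactly one solution, and it is a Lipschitz function of $v$. Write $p=[|v|-\ell]^+$. Since $\max\{|v|,\ell\}=\ell+p$ and $(1-\alpha)k\ge b$, equation \eqref{U3} gives
\begin{equation}\label{U4}
c(\ell-k)=\av{p}\ge0,\qquad \ell\ge b+\alpha|\av{v}| .
\end{equation}

\medskip
\noindent{\bf Step 2: The functional.}
Set
\[
J(v)=\frac12\|p\|^2+\frac c2(\ell-k)^2,\qquad DJ(v)=p\,\sgn v .
\]
The map $DJ$ is Lipschitz because $\ell$ is Lipschitz and non--negative. For any $w\in L^2(\Omega)$ and $m\in R$, convexity of $z\mapsto([z]^+)^2$ and of $z\mapsto z^2$ gives
\begin{align*}
\frac12\big\|[|w|-m]^+\big\|^2+\frac c2(m-k)^2-J(v)
&\ge\av{p\,(|w|-|v|)}+(m-\ell)\big(c(\ell-k)-\av{p}\big)\\
&\ge\av{(w-v)DJ(v)},
\end{align*}
where the term with $m-\ell$ vanishes by \eqref{U4}. The choice $m=\ell(w)$ proves \eqref{w6}. The choice $w=v$, $m=k$ proves $2J(v)\le d_k(v)^2$. Conversely, $d_k(v)\le\|p\|+(\ell-k)$, and the square of this sum is at most $(1+1/c)\,2J(v)$ by the Cauchy--Schwarz inequality. Finally, $c(\ell-k)^2=\av{p}^2/c\le\|p\|^2/c$. Altogether,
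\begin{equation}\label{U5}
(1-\alpha)\,d_k(v)^2\le2J(v)\le d_k(v)^2,\qquad \|p\|^2\ge2(1-\alpha)J(v).
\end{equation}

\medskip
\noindent{\bf Step 3: Decay.}
Take $v=\Theta(t)$. By \eqref{w1} and \eqref{U4}, the trace of $\Theta(t)$ has modulus at most $\ell$ for a.a. $t$. Hence $DJ(\Theta)$ has zero trace. As $\ell$ does not depend on $x$,
\[
\Grad DJ(\Theta)=1_{\{|\Theta|>\ell\}}\Grad\Theta,\qquad
\Theta\,\Grad DJ(\Theta)=\frac12\Grad[\Theta^2-\ell^2]^+ .
\]
The first identity shows that Lemma \ref{L1} applies. The second, with \eqref{w5}, removes the convective term. By Poincar\'e's inequality and \eqref{U5},
\[
\ddt J(\Theta)=-\kappa\|\Grad DJ(\Theta)\|^2\le-\kappa C_p^2\|p\|^2\le-2\sigma J(\Theta).
\]
Thus $J(\Theta(t))\le e^{-2\sigma(t-T)}J(\Theta(T))$, and \eqref{U5} gives \eqref{U1}. For $k=\max\{\|\Theta(T)\|_\infty,K\}$, the right--hand side of \eqref{U1} is zero, which is \eqref{U2}.
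\end{proof}

\begin{Remark}
Neither the momentum equation nor the energy inequality was used. In the language of convex analysis, $J$ is the Moreau envelope \cite{Mor} of $v\mapsto\frac c2([\|v\|_\infty-k]^+)^2$ in $L^2(\Omega)$.
\end{Remark}

\section{Levinson dissipativity}
\label{B}

The following statement contains \cite[Theorem 4.1]{FRS}. The bounds are now explicit, and the temperature gradients converge strongly.

\begin{mdframed}[style=MyFrame]
\begin{Theorem}[{\bf Levinson dissipativity}]\label{T2}
Let $0<\alpha<1$. Let $(\vu_n,\Theta_n)$ be weak solutions on $[T_n,\infty)$, where $T_n\to-\infty$ and
\[
\|\vu_n(T_n)\|_{L^2(\Omega;R^d)}+\|\Theta_n(T_n)\|_{L^\infty(\Omega)}\le\mathcal F_0\quad\mbox{for all } n .
\]
Then there is a weak solution $(\vu,\Theta)$ on $R$ such that, along a subsequence,
\begin{align*}
\vu_n\to\vu\ &\mbox{ in } C_{\rm weak,loc}(R;L^2(\Omega;R^d))\mbox{ and weakly in } L^2_{\rm loc}(R;W^{1,2}_0(\Omega;R^d)),\\
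\Theta_n\to\Theta\ &\mbox{ in } C_{\rm loc}(R;L^2(\Omega))\cap L^2_{\rm loc}(R;W^{1,2}(\Omega))\mbox{ and weakly-(*) in } L^\infty_{\rm loc}(R\times\overline\Omega).
\end{align*}
The limit obeys the following bounds, which do not depend on $\mathcal F_0$:
\begin{equation}\label{B1}
\|\Theta(t)\|_{L^\infty(\Omega)}\le K,\qquad
\|\vu(t)\|_{L^2(\Omega;R^d)}\le|\Omega|^{1/2}\,\frac{gK}{\nu}\qquad\mbox{for all } t\in R .
\end{equation}
\end{Theorem}
\end{mdframed}

\begin{proof}
{\bf Step 1: Dissipative estimates.}
Consider any weak solution on $[T,\infty)$. From \eqref{U1} with $k=K$,
\begin{equation}\label{B2}
\|\Theta(t)\|\le K+d_K(\Theta(t))\le K+\frac{e^{-\sigma(t-T)}}{\sqrt{1-\alpha}}\|\Theta(T)\| .
\end{equation}
In \eqref{w4}, take $\psi(t)=e^{-\nu(\tau-t)}$ on $[T,\tau]$. Since $\mu\|\Grad\vu\|^2\ge\nu\|\vu\|^2$ and $|\av{\Theta\Grad G\cdot\vu}|\le\frac\nu2\|\vu\|^2+\frac{g^2}{2\nu}\|\Theta\|^2$, we get
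\[
\|\vu(\tau)\|^2\le e^{-\nu(\tau-T)}\|\vu(T)\|^2+\frac{g^2}\nu\int_T^\tau e^{-\nu(\tau-t)}\|\Theta(t)\|^2\dt .
\]
Insert \eqref{B2} and use Minkowski's inequality. With $\omega=\min\{\sigma,\nu/4\}$, this gives
\begin{equation}\label{B3}
\|\vu(\tau)\|\le\frac{gK}\nu+\Big(\|\vu(T)\|+\frac g\nu\sqrt{\frac2{1-\alpha}}\,\|\Theta(T)\|\Big)e^{-\omega(\tau-T)} .
\end{equation}

\medskip
\noindent{\bf Step 2: Convergence of the velocities.}
This is the usual compactness argument for the Navier--Stokes system with a bounded force. By \eqref{U2}, $|\Theta_n|\le M\equiv\max\{\mathcal F_0,K\}$. By \eqref{B3}, $\|\vu_n(t)\|$ is bounded uniformly in $n$ and $t$. Let $I$ be a compact interval and $n$ large. Inequality \eqref{w4}, with a fixed $\psi$ equal to $1$ on $I$, bounds $\vu_n$ in $L^2(I;W^{1,2}_0)$.

Let $\mathcal V$ be the space of solenoidal fields in $C_c^\infty(\Omega;R^d)$, $H$ its closure in $L^2$, and $Z$ its dual with respect to the $C^1$ norm. On a Lipschitz domain, solenoidal fields in $W^{1,2}_0$ belong to $H$ \cite[Chapter I, Theorem 1.6]{Tem}, so $\vu_n$ takes values in $H$. Equation \eqref{w2} bounds $\partial_t\vu_n$ in $L^2(I;Z)$.

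We recall the Aubin--Lions lemma \cite[Corollary 4]{Sim}: if $X\subset H\subset Z$ are continuously embedded Banach spaces and the first embedding is compact, then a sequence bounded in $L^2(I;X)$, with time derivatives bounded in $L^2(I;Z)$, is precompact in $L^2(I;H)$. We apply it with $X=H\cap W^{1,2}_0$, and we apply the Arzel\`a--Ascoli theorem to $\av{\vu_n\cdot\bfphi}$, $\bfphi\in\mathcal V$. A diagonal subsequence then converges as stated in the theorem, and also
\begin{equation}\label{B4}
\vu_n\to\vu\quad\mbox{strongly in } L^2_{\rm loc}(R;L^2(\Omega;R^d)).
\end{equation}

\medskip
\noindent{\bf Step 3: Convergence of the temperatures.}
The functional
\[
Q(v)=\frac12\|v\|^2+\frac\alpha2\av{v}^2,\qquad DQ(v)=v+\alpha\av{v},
\]
satisfies \eqref{w6}. By \eqref{w1}, Lemma \ref{L1} applies to $\Theta_n$ and the functional $Q(v)-\av{v\vtB}$. Since $\Theta_n$ is weakly continuous, it follows that $\|\Theta_n(t)\|$ is continuous. Hence $\Theta_n\in C([T_n,\infty);L^2(\Omega))$.

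Now let $v=\Theta_n-\Theta_j$. Its flux is $\Theta_n(\vu_n-\vu_j)+v\vu_j-\kappa\Grad v$, and $DQ(v)$ has zero trace by \eqref{w1}. Lemma \ref{L1}, identity \eqref{w5} with $f=v^2$, and Young's inequality give
\begin{equation}\label{B5}
\ddt Q(v)+\frac\kappa2\|\Grad v\|^2\le\frac{M^2}{2\kappa}\|\vu_n-\vu_j\|^2 .
\end{equation}
Moreover, $\|\Grad v\|^2\ge C_p^2\|DQ(v)\|^2\ge2C_p^2Q(v)$ and $Q(v)\le4M^2$. For $s<t_1<t_2$ and large $n,j$, Gronwall's lemma therefore yields
\[
\sup_{[t_1,t_2]}Q(v)\le4M^2e^{-\kappa C_p^2(t_1-s)}+\frac{M^2}{2\kappa}\int_s^{t_2}\|\vu_n-\vu_j\|^2\dt .
\]
Let $n,j\to\infty$, using \eqref{B4}, and then $s\to-\infty$. We find that $\Theta_n$ is a Cauchy sequence in $C([t_1,t_2];L^2(\Omega))$. By integration of \eqref{B5}, it is also a Cauchy sequence in $L^2(t_1,t_2;W^{1,2}(\Omega))$. Call the limit $\Theta$. Weak-(*) convergence follows from $|\Theta_n|\le M$.

\medskip
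\noindent{\bf Step 4: The limit.}
Both $\vu_n$ and $\Theta_n$ converge strongly in $L^2_{\rm loc}(R;L^2)$, so we may pass to the limit in \eqref{w1}--\eqref{w3}. The same is true of \eqref{w4}, by weak lower semicontinuity of $\|\vu_n(\tau)\|^2$ and of $\int\psi\|\Grad\vu_n\|^2\dt$. Thus $(\vu,\Theta)$ is a weak solution on $R$.

Finally, fix $t\in R$ and let $n\to\infty$ in \eqref{U1} and \eqref{B3}, with $T=T_n$ and $k=K$. We obtain $d_K(\Theta(t))=0$ and $\|\vu(t)\|\le gK/\nu$, which is \eqref{B1}.
\end{proof}

Step 1 alone gives \cite[Corollary 4.3]{FRS}, without its assumption that the initial temperature belongs to $W^{2,q}(\Omega)$.

\begin{mdframed}[style=MyFrame]
\begin{Corollary}[{\bf Bounded absorbing set}]\label{C1}
Let $0<\alpha<1$. Every weak solution on $[T,\infty)$ satisfies
\[
\|\vu(t)\|_{L^2(\Omega;R^d)}+\|\Theta(t)\|_{L^2(\Omega)}
\le|\Omega|^{1/2}K\Big(1+\frac g\nu\Big)
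+C\Big(\|\vu(T)\|_{L^2(\Omega;R^d)}+\|\Theta(T)\|_{L^2(\Omega)}\Big)e^{-\omega(t-T)}
\]
for all $t\ge T$, where $\omega=\min\{\sigma,\nu/4\}$ and $C$ depends only on $\alpha$ and $g/\nu$.
\end{Corollary}
\end{mdframed}

\begin{proof}
Add \eqref{B2} and \eqref{B3}, and multiply by $|\Omega|^{1/2}$.
\end{proof}

\end{document}
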